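\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A short construction of a large indecomposable Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider showed by forcing that an indecomposable Banach space can have
density bigger than the continuum $\cc$. We give a short proof which uses
neither forcing nor any additional axiom. It produces a connected compact
space $L$ such that $C(L)$ has density $\cc^+$ and every operator on $C(L)$
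is a weakly compact perturbation of a multiplication by a continuous function.
\end{abstract}

\maketitle

\section{Introduction}

An infinite dimensional Banach space is indecomposable if it is not the
direct sum of two closed infinite dimensional subspaces. The first examples,
due to Gowers and Maurey \cite{gm}, are hereditarily indecomposable, and such
spaces have density at most $\cc=2^\omega$ (\cite{at}, \cite{py}).
Examples of the form $C(K)$, of density $\cc$, were found by Koszmider
\cite{few} and Plebanek \cite{plebanek}.

In \cite{large} Koszmider used forcing to obtain an indecomposable $C(K)$ of
density $\omega_2$ in a model of $2^\omega=\omega_1$ and
$2^{\omega_1}=\omega_2$. Later Koszmider, Shelah and \'Swi\k{e}tek \cite{kss}
obtained arbitrarily large densities from the generalized continuum hypothesis,
by means of a diamond principle. We prove the following in ZFC.

\begin{theorem}\label{main}
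There is a connected compact Hausdorff space $L$ such that:
\begin{enumerate}
\item $C(L)$ has density $\cc^+$.
\item Every bounded linear operator on $C(L)$ has the form $gI+S$, where
$g\in C(L)$ and $S$ is weakly compact (equivalently, strictly singular).
\item $C(L)$ is indecomposable, and none of its infinite dimensional
complemented subspaces has density at most $\cc$.
\item No proper subspace and no proper quotient of $C(L)$ is isomorphic to
$C(L)$. In particular, no hyperplane is.
\end{enumerate}
\end{theorem}

If $2^\omega=\omega_1$ and $2^{\omega_1}=\omega_2$, as in the constructible
universe, then $\cc^+=\omega_2=2^{2^\omega}$. So Theorem \ref{main} contains
the main result of \cite{large}. As far as we know, it also gives the first ZFC
example of an indecomposable space of density bigger than $\cc$, a problem
left open there. We do not obtain the arbitrarily large densities of \cite{kss}.

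The general plan goes back to Haydon \cite{haydon} and to \cite{few}. An unwanted
operator is eliminated by adding a sum of disjoint functions whose image would
separate two sets that cannot be separated. The closest work is \cite{kss},
which builds on Shelah's constructions of rigid Boolean algebras. From it we take
the idea of multiplying the $n$-th summand by $d_{\eta_n}$ or $1-d_{\eta_n}$, where
the $d_\xi$ are independent coordinates and $(\eta_n)$ is a ladder.
Proposition \ref{construction} is a variant of the asymmetric distribution of
separations defined there, and Lemmas \ref{subsequence} and \ref{rosenthal}
also have counterparts in that paper.

Three changes make the proof short. First, we use pointwise sums of functions on a
cube, and sets obtained by fixing countably many coordinates take the place of open
sets. Gleason spaces, lattice suprema and strong extensions are then not needed, and
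connectedness follows by truncating the sums. Second, each ladder carries $\cc$
sums, taken over almost disjoint sets and built from the same disjoint sequence.
They handle all $\cc$ possible guesses at once, so nothing has to be predicted.
Third, the function $g$ in (2) is found directly by pressing down, without the
theory of weak multipliers and butterfly points.

Section 2 introduces the algebras of functions, and Section 3 shows that they
separate few sets. The construction is carried out in Section 4.
In Section 5 we describe the operators and prove Theorem \ref{main}.

Scalars are real, and operators are linear and bounded. A sequence of functions
is \emph{disjoint} if $f_nf_m=0$ for $n\neq m$. From set theory we use Ramsey's
theorem, Fodor's pressing down lemma, and the fact that a stationary subset of
$\cc^+$ splits into $\cc^+$ stationary sets (see \cite{jech}). Besides textbook
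functional analysis we use two classical results.
\begin{enumerate}
\item[(W)] An operator $S$ on a space $C(K)$ is weakly compact if and only if
$\|Sf_n\|\to0$ for every bounded disjoint sequence $(f_n)$ \cite[VI.2.17]{du},
if and only if it is strictly singular \cite{pelczynski}.
\item[(F)] The sum of an invertible operator and a strictly singular operator is
Fredholm of index zero \cite[2.c.10]{lt}.
\end{enumerate}

\section{Chains of algebras of functions on a cube}

Put $\kappa=\cc^+$ and $X=[0,1]^\kappa$, and let $d_\xi(x)=x(\xi)$ for
$\xi<\kappa$. Bounded functions on $X$ carry the supremum norm. They are not
assumed to be continuous. A function $h$ \emph{depends on} $D\subseteq\kappa$ if
$h(x)=h(y)$ whenever $x|D=y|D$.

A \emph{cell} is a set $P=\{x\in X:x|D=y|D\}$, where $y\in X$ and
$D\subseteq\kappa$ is countable. We write $D=\dom P$. Two cells with disjoint
domains intersect in a cell. We will often use two immediate observations.
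\begin{enumerate}
\item[(C1)] Given a point $x$ of a cell $P$ and countably many functions, each
depending on a countable set, there is a cell $P'$ with $x\in P'\subseteq P$ on
which all these functions are constant.
\item[(C2)] If $P,Q$ are cells, $h$ depends on $D$, and $\dom Q$ is disjoint from
$D\cup\dom P$, then $h[P\cap Q]=h[P]$. Here $P=X$ is allowed.
\end{enumerate}

Let $E$ be the set of ordinals below $\kappa$ of cofinality $\omega$. For each
$\beta\in E$ fix a strictly increasing sequence $(\eta^\beta_n)_{n\in\N}$ of successor
ordinals with supremum $\beta$. We drop the superscript when it is clear.
Fix also a maximal almost disjoint family $\{N_i:i<\cc\}$ of infinite subsets
of $\N$, enumerated without repetitions.

\begin{definition}\label{chain}
Let $\theta\le\kappa$ and let $(\F_\beta)_{\beta<\theta}$ be a sequence of sets of
functions from $X$ into $[-1,1]$. For $\alpha\le\theta$ let $\A_\alpha$ consist of
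the constants and all functions $\varphi(u_1,\dots,u_k)$, where
$\varphi:\R^k\to\R$ is continuous and $u_1,\dots,u_k\in\bigcup_{\beta<\alpha}\F_\beta$.
The sequence is a \emph{chain of length $\theta$} if for each $\beta<\theta$:
\begin{enumerate}
\item If $\beta\notin E$, then $\F_\beta=\{d_\beta\}$.
\item If $\beta\in E$, then there are $\beta'<\beta$ and a disjoint sequence $(f_n)$
in the unit ball of $\A_{\beta'}$ such that $\F_\beta=\{w_i:i<\cc\}$, where
$$w_i=\sum_{n\in b_i}f_ne^i_n\quad\text{(pointwise)},\qquad b_i\subseteq N_i,\qquad
e^i_n\in\{d_{\eta^\beta_n},\,1-d_{\eta^\beta_n}\}.$$
\end{enumerate}
\end{definition}

Note that in (2) the sequence $(f_n)$ is the same for all $i$.
Each $\A_\alpha$ is closed under composition with continuous functions of finitely
many variables, and $\A_\alpha=\bigcup_{\beta<\alpha}\A_\beta$ for limit $\alpha$.
By induction, every element of $\A_\alpha$ depends on a countable subset of
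$\alpha$. Also $|\A_\alpha|=\cc$ for $\alpha<\kappa$.
In this section and the next we work with an arbitrary chain of length $\theta$.

\begin{lemma}\label{truncation}
Let $\beta\in E\cap\theta$ and $h\in\A_{\beta+1}$. For all large $m$ there are
$h_m\in\A_{\eta_m}$ and a cell $Q_m$ with $\dom Q_m\subseteq[\eta_m,\beta)$ such that
$h=h_m$ on $Q_m$. Moreover, each $x\in X$ satisfies $h(x)=h_m(x)$ for all large $m$.
\end{lemma}

\begin{proof}
Write $h=\varphi(w_{i_1},\dots,w_{i_k},u_1,\dots,u_l)$ with distinct
$i_1,\dots,i_k$ and with $u_1,\dots,u_l\in\A_\beta$. Let $m$ be so large that
$\A_{\eta_m}$ contains all the $u_j$ and all the $f_n$, and that no $n\ge m$ belongs
to two of the sets $b_{i_j}$. Obtain $h_m$ from $h$ by deleting the terms with $n\ge m$
from each sum $w_{i_j}$. Define $Q_m$ by the equations $e^{i_j}_n(x)=0$ for $j\le k$
and $m\le n\in b_{i_j}$. Each equation fixes the coordinate $\eta_n$, and no
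coordinate is fixed twice, so $Q_m$ is a cell. The deleted terms vanish on it.
The last assertion holds because at most one $f_n$ is nonzero at $x$.
\end{proof}

\begin{lemma}\label{interval}
The range of every $h\in\A_\theta$ is an interval.
\end{lemma}

\begin{proof}
We use induction on the least $\alpha$ with $h\in\A_\alpha$. If $h$ is not
constant, then $\alpha=\beta+1$ for some $\beta$.

If $\beta\in E$, then Lemma \ref{truncation} and (C2) give
$h_m[X]=h_m[Q_m]\subseteq h[X]$. The sets $h_m[X]$ are intervals, and any two values of
$h$ lie in one of them.

If $\beta\notin E$, write $h=\varphi(d_\beta,u)$, where $u$ is a finite tuple from
$\A_\beta$ and so does not depend on the coordinate $\beta$. Then $h[X]$ is the union of
the ranges of the functions $\varphi(t,u)\in\A_\beta$, $t\in[0,1]$. These ranges are
intervals, and for a fixed $x\in X$ each of them meets the interval
$\{\varphi(t,u(x)):t\in[0,1]\}\subseteq h[X]$.
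\end{proof}

\begin{lemma}\label{freezing}
Let $\gamma<\alpha\le\theta$, $\gamma\notin E$, $t\in[0,1]$ and $h\in\A_\alpha$.
There are $h'\in\A_\gamma$ and a cell $Q$ with $\dom Q\subseteq[\gamma,\alpha)$ such that
$h=h'$ and $d_\gamma=t$ on $Q$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Limit steps are trivial, so let $\alpha=\beta+1$.
If $\beta\notin E$, then $h$ agrees with an element of $\A_\beta$ on the cell
$\{x:x(\beta)=t\}$. This settles the case $\beta=\gamma$. If $\beta\in E$, then
$\beta>\gamma$, and we apply Lemma \ref{truncation} with $\eta_m>\gamma$.
Thus whenever $\beta>\gamma$ there is $\beta'\in(\gamma,\alpha)$ such that $h$
agrees with an element of $\A_{\beta'}$ on a cell whose domain lies in $[\beta',\alpha)$.
Apply the inductive hypothesis to this element and intersect the two cells.
\end{proof}

\section{Convergent sequences of cells}

The following notion is a relative of sequential pseudocompactness
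(see \cite{lipparini}).

\begin{definition}
Let $\alpha\le\theta$ and let $M\subseteq\N$ be infinite. A sequence of cells
$(P_n)_{n\in M}$ is \emph{$\alpha$-convergent} if for every $h\in\A_\alpha$ there are
points $x_n\in P_n$ such that $(h(x_n))_{n\in M}$ converges.
\end{definition}

This property is preserved when we pass to a subsequence, add finitely many terms,
or enlarge the cells. If $u$ is constant on $P$, then $u(P)$ denotes its value.

\begin{lemma}\label{persistence}
Let $\gamma<\alpha\le\theta$ and let $(P_n)$ be $\gamma$-convergent.
\begin{enumerate}[(a)]
\item If every $u\in\F_\gamma$ is constant on each $P_n$ and the sequence $(u(P_n))_n$
converges, then $(P_n)$ is $(\gamma+1)$-convergent.
\item If $\gamma\notin E$ and each $\dom P_n$ is disjoint from $[\gamma,\alpha)$,
then $(P_n)$ is $\alpha$-convergent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a formula for $h\in\A_{\gamma+1}$ replace each $u\in\F_\gamma$ by the
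constant $\lim_nu(P_n)$. This gives $h'\in\A_\gamma$, and
$\sup_{P_n}|h-h'|\to0$ by uniform continuity on bounded sets.

(b) Given $h\in\A_\alpha$, take $h'$ and $Q$ from Lemma \ref{freezing}. By (C2) we have
$h'[P_n]=h'[P_n\cap Q]\subseteq h[P_n]$ for each $n$.
\end{proof}

\begin{lemma}\label{subsequence}
For each $\alpha\le\theta$, every sequence of cells $(P_n)$ has an
$\alpha$-convergent subsequence.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. If $\alpha$ has
cofinality $\omega$, choose successive subsequences which are
$\eta^\alpha_m$-convergent, $m\in\N$, and diagonalize. If $\alpha$ has uncountable
cofinality, choose a successor $\gamma<\alpha$ above the countable set
$\alpha\cap\bigcup_n\dom P_n$. A $\gamma$-convergent subsequence works by
Lemma \ref{persistence}(b).

Let $\alpha=\beta+1$. It suffices to shrink the cells and pass to a subsequence so that
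every $u\in\F_\beta$ is constant on each $P_n$ and $(u(P_n))_n$ converges.
Indeed, a further subsequence is then $\beta$-convergent, and
Lemma \ref{persistence}(a) applies. For $\beta\notin E$ there is just one function $u$,
and we use (C1).

For $\beta\in E$, use (C1) to make all the functions $f_m$ and $d_{\eta_m}$ of
Definition \ref{chain}(2) constant on each $P_n$. Choose $m(n)$ so that $f_m(P_n)=0$ for
$m\neq m(n)$. Then
$$w_i(P_n)=\begin{cases}(f_{m(n)}e^i_{m(n)})(P_n)&\text{if }m(n)\in b_i,\\
0&\text{otherwise.}\end{cases}$$
Since $\{N_i:i<\cc\}$ is maximal, we may pass to a subsequence on which
$n\mapsto m(n)$ is either constant, or injective with values in a single $N_j$.
In the first case there are at most two nonzero sequences among the $(w_i(P_n))_n$,
$i<\cc$. In the second case all of them with $i\neq j$ are eventually zero.
In both cases it remains to make at most two bounded sequences converge, which one
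more passage to a subsequence achieves.
\end{proof}

\section{The construction of the chain}

\begin{proposition}\label{construction}
There is a chain of length $\kappa$ with the following property. Suppose we are given
\begin{enumerate}[(a)]
\item a disjoint sequence $(f_n)$ in the unit ball of $\A_\kappa$,
\item for each $n\in\N$ and each successor $\xi<\kappa$, a function
$e_{n,\xi}\in\{d_\xi,1-d_\xi\}$ and a cell $P_{n,\xi}$ on which all the $f_m$ vanish.
\end{enumerate}
Then there are successor ordinals $\eta_n<\kappa$ and disjoint infinite sets
$b,c\subseteq\N$ such that
\begin{enumerate}[(1)]
\item $\sum_{n\in b}f_ne_{n,\eta_n}\in\A_\kappa$,
\item $(P_{n,\eta_n})_{n\in b\cup c}$ is $\kappa$-convergent.
\end{enumerate}
\end{proposition}

\begin{proof}
Split $E$ into stationary sets $E_{\beta,j}$, where $\beta<\kappa$ and $j<\cc$.
We define the chain by recursion. As soon as $\A_\beta$ is defined, list the disjoint
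sequences in its unit ball as $s_{\beta,j}$, $j<\cc$.

Only the stages $\alpha\in E$ need a description. Let $\alpha\in E_{\beta,j}$.
Put $(f_n)=s_{\beta,j}$ if $\beta<\alpha$, and $f_n=0$ otherwise.
Consider all sequences $(e_n,P_n)_{n\in\N}$ in which
$e_n\in\{d_{\eta^\alpha_n},1-d_{\eta^\alpha_n}\}$ and $P_n$ is a cell with
$\dom P_n\subseteq\alpha$. Since $|\alpha|\le\cc$, we can list them as
$(e^i_n,P^i_n)_{n\in\N}$, $i<\cc$. For each $i$, Lemma \ref{subsequence}, applied to the
chain constructed so far, gives disjoint infinite sets $b_i,c_i\subseteq N_i$ such that
$(P^i_n)_{n\in b_i\cup c_i}$ is $\alpha$-convergent. Put
$$\F_\alpha=\Big\{\sum_{n\in b_i}f_ne^i_n:i<\cc\Big\}.$$
This completes the recursion.

Now let (a) and (b) be given. Then $(f_n)=s_{\beta,j}$ for some $\beta$ and $j$.
The ordinals $\alpha>\beta$ such that $\dom P_{n,\xi}\subseteq\alpha$ for all $n$ and all
successors $\xi<\alpha$ include a closed unbounded set. Choose such an $\alpha$ in
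$E_{\beta,j}$ and put $\eta_n=\eta^\alpha_n$. The sequence
$(e_{n,\eta_n},P_{n,\eta_n})_{n}$ occurs in the list made at stage $\alpha$, say with
index $i$. Put $b=b_i$ and $c=c_i$. Then (1) holds, and
$(P_{n,\eta_n})_{n\in b\cup c}$ is $\alpha$-convergent. By (b), \emph{every} member of
$\F_\alpha$ vanishes on these cells. So the sequence is $(\alpha+1)$-convergent by
Lemma \ref{persistence}(a), and then $\kappa$-convergent by
Lemma \ref{persistence}(b) with $\gamma=\alpha+1$.
\end{proof}

\section{The operators and the properties of the space}

Fix a chain as in Proposition \ref{construction} and put
$\F=\bigcup_{\beta<\kappa}\F_\beta$. Let $L$ be the closure in $[-1,1]^{\F}$ of the set
$\{(u(x))_{u\in\F}:x\in X\}$. By the Stone--Weierstrass theorem we may identify the
Banach algebra $C(L)$ with the uniform closure $A$ of $\A_\kappa$. Each element of $A$,
regarded as a function on $X$, depends on a countable set. Let $B_A$ be the closed unit
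ball of $A$.

We begin with a version of Rosenthal's lemma. The proof adapts Kupka's argument
\cite{kupka} for the classical one.

\begin{lemma}\label{rosenthal}
Let $T$ be an operator on $A$, let $U_n\subseteq X$ be pairwise disjoint sets, let
$P_n$ be cells, and let $\delta>0$. There are an infinite $M\subseteq\N$ and cells
$P'_n\subseteq P_n$ such that $|Th|\le\delta$ on $P'_n$ whenever $n\in M$ and $h\in B_A$
vanishes outside $\bigcup_{m\in M\setminus\{n\}}U_m$.
\end{lemma}

\begin{proof}
Let $r$ be the largest integer for which there are an infinite $M\subseteq\N$, cells
$P'_n\subseteq P_n$ and functions $h_n\in B_A$ $(n\in M)$ such that each $h_n$ vanishes on
$\bigcup_{m\in M}U_m$ and $Th_n\ge r\delta$ on $P'_n$. It exists because $r=0$ is
possible and always $r\delta\le\|T\|$.

Split $M$ into infinite sets $M_k$, $k\in\N$. We claim that some $M_k$, with the cells
$P'_n$, is as required. Otherwise for each $k$ there are $n_k\in M_k$ and $h'_k\in B_A$,
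vanishing outside $\bigcup_{m\in M_k\setminus\{n_k\}}U_m$, such that $Th'_k>\delta$ at a
point of $P'_{n_k}$. By (C1) this inequality holds on a cell $P''_k\subseteq P'_{n_k}$.
The function $h_{n_k}+h'_k$ belongs to $B_A$ and vanishes on $\bigcup_lU_{n_l}$, and its
image under $T$ is at least $(r+1)\delta$ on $P''_k$. This contradicts the choice of $r$.
\end{proof}

The condition in the next lemma comes from \cite{few}; see also \cite{schlackow}.

\begin{lemma}\label{local}
Let $T$ be an operator on $A$. If $(f_n)$ is a disjoint sequence in $B_A$ and
$x_n\in X$ satisfy $f_n(x_n)=0$, then $Tf_n(x_n)\to0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence and changing signs, there is $\delta>0$
with $Tf_n(x_n)>8\delta$ for all $n$. We may assume that $f_n\in\A_\kappa$.
Indeed, if $h\in\A_\kappa$ and $\|h-f_n\|\le\varepsilon$, then the function
$\operatorname{sgn}(h)\max(|h|-\varepsilon,0)$ belongs to $\A_\kappa$, lies within
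$2\varepsilon$ of $f_n$, and is dominated in absolute value by $|f_n|$.

Put $U_n=\{x\in X:f_n(x)\neq0\}$. Colour each pair $m<n$ according to which of the
numbers $f_m(x_n)$, $f_n(x_m)$ vanish. No point lies in two of the sets $U_n$, so on an
infinite homogeneous set both numbers vanish. Thus by Ramsey's theorem we may assume that
$f_m(x_n)=0$ for all $m,n$. Apply (C1), then Lemma \ref{rosenthal}, and renumber.
We obtain cells $P_n$ such that:
\begin{enumerate}[(i)]
\item all the $f_m$ vanish on $P_n$, and $Tf_n>8\delta$ on $P_n$,
\item $|Th|\le\delta$ on $P_n$ whenever $h\in B_A$ vanishes outside
$\bigcup_{m\neq n}U_m$.
\end{enumerate}
For each $n$ and each successor $\xi<\kappa$ we have $f_n=f_nd_\xi+f_n(1-d_\xi)$.
So by (i) and (C1) there are $e_{n,\xi}\in\{d_\xi,1-d_\xi\}$ and a cell
$P_{n,\xi}\subseteq P_n$ on which $T(f_ne_{n,\xi})>4\delta$.

Take $(\eta_n)$, $b$ and $c$ from Proposition \ref{construction}, and put
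$w=\sum_{n\in b}f_ne_{n,\eta_n}\in B_A$. For $n\in b$, condition (ii) applied to
$w-f_ne_{n,\eta_n}$ gives $Tw>3\delta$ on $P_{n,\eta_n}$. For $n\in c$, condition (ii)
applied to $w$ gives $Tw\le\delta$ on $P_{n,\eta_n}$. Hence any $h\in\A_\kappa$ with
$\|h-Tw\|<\delta/2$ shows that $(P_{n,\eta_n})_{n\in b\cup c}$ is not
$\kappa$-convergent, a contradiction.
\end{proof}

For an operator $S$ on $A$ put
$$\rho(S)=\sup\big\{\limsup_n\|Sf_n\|:(f_n)\text{ is a disjoint sequence in }B_A\big\}.$$
This is a seminorm, and by (W) it vanishes exactly on the weakly compact operators.
Fix a disjoint sequence of continuous functions $\psi_k:[0,1]\to[0,1]$ and points $t_k$
with $\psi_k(t_k)=1$, for $k\ge1$. If $g\in A$ depends on $\gamma$ and $\gamma\notin E$,
then $\|g\,\psi_k(d_\gamma)\|=\|g\|$ for all $k$. Therefore
\begin{equation}\label{norm}
\rho(gI)=\|g\|\qquad\text{for every }g\in A.
\end{equation}

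\begin{proposition}\label{few}
For every operator $T$ on $A$ there is $g\in A$ such that $T-gI$ is weakly compact.
\end{proposition}

\begin{proof}
It suffices to find, for each $\varepsilon>0$, some $g\in A$ with
$\rho(T-gI)\le3\varepsilon$. Indeed, by \eqref{norm} these functions converge as
$\varepsilon\to0$, and their limit $g$ satisfies $\rho(T-gI)=0$.

Let $\gamma<\kappa$ have cofinality $\omega_1$. There is $k$ such that
$v_\gamma=\psi_k(d_\gamma)$ satisfies $|T(fv_\gamma)(x)|\le\varepsilon\|f\|$ for all
$f\in A$ and $x\in X$ with $f(x)=0$. Otherwise counterexamples $f_k$ of norm one would give
a disjoint sequence $(f_k\psi_k(d_\gamma))_k$ contradicting Lemma \ref{local}.
Applying this inequality to $f-f(x)$ we get
\begin{equation}\label{commutator}
\|T(fv_\gamma)-f\,Tv_\gamma\|\le2\varepsilon\qquad\text{for every }f\in B_A.
\end{equation}
Approximate $Tv_\gamma$ within $\varepsilon$ by an element of $\A_\kappa$ and apply
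Lemma \ref{freezing} with $t=t_k$. We obtain $g_\gamma\in\A_\gamma$ and a cell
$Q_\gamma$ with $\dom Q_\gamma\subseteq[\gamma,\kappa)$ such that
\begin{equation}\label{oncell}
v_\gamma=1\quad\text{and}\quad|Tv_\gamma-g_\gamma|\le\varepsilon\quad\text{on }Q_\gamma.
\end{equation}
Each $g_\gamma$ belongs to $\A_\beta$ for some $\beta<\gamma$, and $|\A_\beta|<\kappa$.
By the pressing down lemma there is a single $g$ with $g_\gamma=g$ for unboundedly many
$\gamma$.

Let $(f_n)$ be a disjoint sequence in $B_A$. Choose $\gamma$ with $g_\gamma=g$ so large
that all $f_n$ and $Tf_n$ depend on $\gamma$. By (C2) there are $x_n\in Q_\gamma$ with
$$\|Tf_n-gf_n\|\le|(Tf_n-gf_n)(x_n)|+2^{-n}.$$
By \eqref{commutator} and \eqref{oncell},
$$|(Tf_n-gf_n)(x_n)|\le|T(f_n(1-v_\gamma))(x_n)|+3\varepsilon.$$
The functions $f_n(1-v_\gamma)$ form a disjoint sequence in $B_A$ and vanish on
$Q_\gamma$. So the first term on the right tends to zero by Lemma \ref{local}.
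Thus $\rho(T-gI)\le3\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An idempotent of $A$ other than $0$ and $1$ would lie within $1/3$ of some
$h\in\A_\kappa$, and the range of $h$ would not be an interval. So $L$ is connected by
Lemma \ref{interval}.

(1) We have $|\A_\kappa|\le\kappa$, and the $\kappa$ functions $d_\xi$, $\xi\notin E$,
are at mutual distance one.

(2) This is Proposition \ref{few} together with (W).

(3) Let $R=gI+S$ be a projection, with $S$ weakly compact. Since $R^2=R$, the operator
$(g^2-g)I$ is weakly compact, and so $g^2=g$ by \eqref{norm}. By connectedness $g=0$ or
$g=1$. Hence $R$ or $I-R$ is a strictly singular projection, and so has finite rank.
Thus every infinite dimensional complemented subspace has finite codimension, and in
particular has density $\cc^+$.

(4) Let $T=gI+S$, with $S$ weakly compact, be bounded below or surjective. We must show
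that $T$ is bijective. By (F) it suffices to show that $g$ has no zero in $L$.

Suppose that it has one, that is, $\inf_X|g|=0$. Take $\gamma\notin E$ such that $g$
depends on $\gamma$. The functions $f_k=\psi_k(d_\gamma)\max(1-k|g|,0)$ are disjoint,
have norm one, and satisfy $\|gf_k\|\le1/k$. By (W) we get $\|Tf_k\|\to0$, so $T$ is not
bounded below.

Next, $\inf\{|g(x)|:x(\gamma)=t_k\}=0$ for each $k$, so by compactness there is
$z_k\in L$ with $g(z_k)=0$ and $d_\gamma(z_k)=t_k$. These points are distinct, so the Dirac
measures $\delta_{z_k}$ span a copy of $\ell_1$ in $C(L)^*$. On this copy $T^*$ agrees
with the weakly compact operator $S^*$. Hence $T^*$ is not bounded below, and $T$ is not
surjective. This contradiction completes the proof.
\end{proof}

\end{document}
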